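\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}
\title{The semi-classical trace formula at a totally degenerate extremum.\\
\large{\textit{A proof by the resolvent}.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Camus: a totally degenerate
extremum of order $k$ of the principal symbol contributes to the
semi-classical trace formula a series in powers of $h^{1/k}$, with an
explicit leading term. The proof rests on Cauchy's formula and the Weyl
calculus, and uses neither the classical flow nor Fourier integral
operators. It also shows that the odd coefficients vanish.
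\end{abstract}

\section{Introduction.}
Let $P_h$ be a self-adjoint $h$-pseudo-differential operator on $\R^n$,
with principal symbol $p_0$, whose spectrum near an energy $E$ consists of
eigenvalues $\lambda_j(h)$. Trace formulas describe, for small $h$, the sum
\begin{equation}\label{gamma}
\gamma(E,h,\varphi)=\sum_{|\lambda_j(h)-E|\leq\varepsilon}
\varphi\Big(\frac{\lambda_j(h)-E}{h}\Big).
\end{equation}
If $dp_0$ does not vanish on $\Sigma_E=p_0^{-1}(E)$, the answer involves
the periodic orbits of energy $E$. This goes back to Gutzwiller \cite{Gut};
for proofs see Brummelhuis and Uribe \cite{BU} or Combescure, Ralston and
Robert \cite{CRR}. At a critical energy the equilibria contribute as well.
Non-degenerate ones were treated by Brummelhuis, Paul and Uribe \cite{BPU},
Khuat-Duy \cite{KhD} and Camus \cite{Cam1}.

In \cite{Cam2}, Camus computed the contribution of an extremum $z_0$ at
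which $p_0-E$ vanishes to order $k>2$. He represents the propagator as a
Fourier integral operator, expands the flow and its generating function at
$z_0$, brings the phase to a normal form, and proves a degenerate
stationary phase formula for that normal form. We know of no other proof of
this theorem. Other degenerate equilibria are studied through oscillatory
integrals in \cite{Cam3,Cam4}.

All four steps can be avoided. In the variable $u=h^{-1/k}(z-z_0)$, the
symbol of $(P_h-E)/h$ is \emph{elliptic}, of size $|u|^k$ for large $u$,
and the Planck constant becomes $h^{1-2/k}$, which still tends to $0$. So
the usual approximation of the resolvent applies, although the energy
window in (\ref{gamma}) has width $h$.

The tools are classical. Computing functions of an operator from a
resolvent parametrix is the method of Seeley \cite{See}, developed in the
semi-classical setting by Helffer and Robert \cite{HR}; see also
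\cite[Chapter 8]{DS}. K\"uster \cite{Kus} extended that calculus to windows
of width $h^\delta$ with $\delta<1/2$, which does not reach (\ref{gamma}).
Dilations that change the Planck constant are the basis of Ivrii's
multiscale analysis \cite{Ivr}. At degenerate critical levels, Zielinski
\cite{Zie} used a pseudo-differential approximation of the propagator to
estimate the remainder in the Weyl law. None of the results of these works
on functional calculus or spectral asymptotics is needed below.

Our proof depends on one inequality, (\ref{key}), which controls every term
of the parametrix on the whole support of the cut-off near $z_0$. Up to an
arbitrarily small error and an explicit power of $h$, the trace is then a
smooth function of $h^{1/k}$, and the theorem is Taylor's formula for that
function.

\section{Hypotheses and main result.}
The setting is that of \cite{Cam2}. We write $z=(x,\xi)\in\R^{2n}$,
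$\langle z\rangle=(1+|z|^2)^{1/2}$, and $a^w=a^w(x,hD_x)$ for the Weyl
quantization. A tempered weight is a positive function $m$ such that
$m(z)\leq C\langle z-z'\rangle^C m(z')$. The class $S_\delta(m)$ consists
of the smooth functions, possibly depending on $h$, that satisfy
$|\partial^\alpha a|\leq C_\alpha h^{-\delta|\alpha|}m$ for all $\alpha$.

For $0<h\leq h_0\leq1$, the operator $P_h$ is self-adjoint on $L^2(\R^n)$
and its domain contains $\mathcal{S}(\R^n)$. It is $h$-admissible
\cite{Rob}: there are $p_j\in S_0(m)$, independent of $h$, such that for
every $M$
\begin{equation}\label{adm}
P_h=\sum_{j<M}h^jp_j^w+h^MR_M(h),\qquad \sup_h\|R_M(h)\|_{L^2\to L^2}<\infty.
\end{equation}
We fix a critical value $E_c$ of $p_0$ and assume the following.\medskip

$(H_1)$ \textit{The $p_j$ are real, and
$p_0^{-1}([E_c-\varepsilon_0,E_c+\varepsilon_0])$ is compact for some
$\varepsilon_0>0$.}\medskip

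$(H_2)$ \textit{The only critical point of $p_0$ on $\Sigma_{E_c}$ is $z_0$, and
\[
p_0(z)=E_c+\mathfrak{p}_k(z-z_0)+\mathcal{O}(|z-z_0|^{k+1}),
\]
where $\mathfrak{p}_k$ is a homogeneous polynomial of degree $k>2$.}\medskip

$(H_3)$ \textit{$\varphi(s)=\frac{1}{2\pi}\int e^{-its}\hat\varphi(t)\,dt$
with $\hat\varphi\in C_0^\infty(\R)$.}\medskip

$(H_4)$ \textit{The point $z_0$ is a local extremum, with $\mathfrak{p}_k$
positive or negative definite. In particular $k$ is even.}

\begin{remark}
{\rm In \cite{Cam2}, definiteness is presented as a consequence of the
extremum condition (Remark 1 there) and is used in the proof. It has to be
read as part of the hypothesis: $x^4+\xi^6$ has a strict minimum at the
origin of $\R^2$, but the integral over the sphere in (\ref{lead}) diverges
for this symbol.}
\end{remark}

Let $\Theta\in C_0^\infty(\R)$ be equal to $1$ near $E_c$. Let
$\psi\in C_0^\infty(\R^{2n})$ be equal to $1$ near $z_0$, with
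$\supp\psi\cap\Sigma_{E_c}=\{z_0\}$; by $(H_4)$ this holds as soon as the
support is small enough. The contribution of $z_0$ to (\ref{gamma}) is
defined as
\begin{align}
\gamma_{z_0}(E_c,h)
&=\frac{1}{2\pi}\Tr\int_\R e^{itE_c/h}\hat\varphi(t)\,\psi^w
e^{-itP_h/h}\,\Theta(P_h)\,dt\nonumber\\
&=\Tr\Big[\psi^w\,\varphi\Big(\frac{P_h-E_c}{h}\Big)\Theta(P_h)\Big].
\label{local}
\end{align}

\begin{theorem}[Camus]\label{main}
Assume $(H_1)$--$(H_4)$. There are tempered distributions $\Lambda_{j,k}$,
independent of $\psi$ and $\Theta$, such that for every $N$, as $h\to0$,
\[
\gamma_{z_0}(E_c,h)=h^{\frac{2n}{k}-n}\Big(\sum_{j=0}^N
\Lambda_{j,k}(\varphi)h^{\frac{j}{k}}+\mathcal{O}(h^{\frac{N+1}{k}})\Big).
\]
With the sign $+$ at a minimum and $-$ at a maximum,
\begin{equation}\label{lead}
\Lambda_{0,k}(\varphi)=\frac{1}{k(2\pi)^n}
\int_0^\infty\varphi(p_1(z_0)\pm t)\,t^{\frac{2n-k}{k}}dt
\int_{\mathbb{S}^{2n-1}}|\mathfrak{p}_k(\theta)|^{-\frac{2n}{k}}d\theta.
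\end{equation}
\end{theorem}

\begin{remark}
{\rm The proof gives a little more: $\Lambda_{j,k}=0$ for odd $j$, and
$(H_3)$ can be weakened to $\varphi\in\mathcal{S}(\R)$. See Remarks
\ref{odd} and \ref{schwartz}.}
\end{remark}

\section{Resolvent representation.}
We quote two textbook facts about the Weyl quantization. The trace norm is
denoted by $\|\cdot\|_1$, and
$\tilde\partial=(\frac{i}{2}\partial_\xi,-\frac{i}{2}\partial_x)$.\medskip

\noindent\textit{Products} (\cite[Proposition 7.7 and Theorem 7.9]{DS}).
Let $0\leq\delta<1/2$, $a\in S_\delta(m_1)$ and $b\in S_\delta(m_2)$. For
every $M$ we have, on $\mathcal{S}(\R^n)$,
\begin{equation}\label{product}
a^wb^w=\Big(\sum_{|\alpha|<M}\frac{h^{|\alpha|}}{\alpha!}\,
\partial^\alpha a\;\tilde\partial^\alpha b\Big)^w+h^{M(1-2\delta)}\rho^w,
\qquad \rho\in S_\delta(m_1m_2).
\end{equation}
Each seminorm of $\rho$ is bounded, bilinearly, by finitely many seminorms
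of $a$ and $b$.\medskip

\noindent\textit{Traces} (\cite[Theorem 9.4]{DS}). If
$\partial^\alpha a\in L^1(\R^{2n})$ for $|\alpha|\leq2n+1$, then $a^w$ is
of trace class, and
\begin{equation}\label{trace}
\|a^w\|_1\leq Ch^{-n}\!\!\sum_{|\alpha|\leq2n+1}\!\!\|\partial^\alpha a\|_{L^1},
\qquad \Tr a^w=(2\pi h)^{-n}\int a(z)\,dz.
\end{equation}
In particular, if $\delta<1/2$ and
$a\in S_\delta(\langle z\rangle^{-2n-1})$, then $\|a^w\|_1$ is at most
$Ch^{-2n-1}$ times a seminorm of $a$.\medskip

After subtracting $E_c$ from $P_h$ and conjugating by a phase space
translation, we may assume that $E_c=0$ and $z_0=0$. Put $A=P_h/h$. Let
$\Gamma$ be the positively oriented boundary of the strip
$|\mathrm{Im}\,\zeta|\leq1$. On $\Gamma$ we have
$\|(\zeta-A)^{-1}\|\leq1$. By $(H_3)$, $\varphi$ is entire and decreases
rapidly in the strip. Cauchy's formula therefore gives
\begin{equation}\label{cauchy}
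\frac{1}{2\pi i}\int_\Gamma\frac{\varphi(\zeta)}{(\zeta-s)^{l+1}}\,d\zeta
=\frac{\varphi^{(l)}(s)}{l!},\qquad s\in\R,\ l\geq0.
\end{equation}

\begin{lemma}\label{rep}
We have
\[
\gamma_{z_0}(E_c,h)=\frac{1}{2\pi i}\int_\Gamma\varphi(\zeta)
\Tr\big[(\zeta-A)^{-1}\psi^w\big]\,d\zeta+\mathcal{O}(h^\infty).
\]
\end{lemma}
\noindent\textit{Proof.} The function
$(1-\Theta(\lambda))\varphi(\lambda/h)$ is $\mathcal{O}(h^\infty)$
uniformly on $\R$, and $\|\psi^w\|_1=\mathcal{O}(h^{-n})$. By the spectral
theorem, (\ref{local}) thus equals
$\Tr[\varphi(A)\psi^w]+\mathcal{O}(h^\infty)$. Now apply (\ref{cauchy})
with $l=0$ to the operator $A$. \hfill$\blacksquare$

\section{The symbol near the critical point.}
Fix an integer $M\geq2$, on which all constants may depend, and set
\[
\mu=h^{1/k},\qquad z=\mu u,\qquad \hbar=h/\mu^2=\mu^{k-2}.
\]
From now on $\partial$ and $\tilde\partial$ act on $u$. In this variable
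the cut-off and the truncated symbol of $A$ become
\[
f_0(\mu,u)=\psi(\mu u),\qquad
q(\mu,u)=\sum_{j<M}\mu^{k(j-1)}p_j(\mu u).
\]
We consider them on the closed set
$\Omega=\{(\mu,u):|\mu|\leq1,\ \mu u\in\supp\psi\}$.

\begin{lemma}\label{symbol}
The function $q$ extends to a smooth real function on $\R\times\R^{2n}$,
with $q(0,u)=\mathfrak{p}_k(u)+p_1(0)$. On $\Omega$, for all $d$ and
$\alpha$,
\begin{equation}\label{bounds}
\langle u\rangle^k\leq C(1+|q|),\qquad
|\partial_\mu^d\partial^\alpha q|+|\partial_\mu^d\partial^\alpha f_0|
\leq C_{d,\alpha}\langle u\rangle^{k+d}.
\end{equation}
Consequently, for $(\mu,u)\in\Omega$ and $\zeta\in\Gamma$,
\begin{equation}\label{key}
\Big|\frac{\partial^\alpha q}{\zeta-q}\Big|\leq C_\alpha|\zeta|.
\end{equation}
\end{lemma}
\noindent\textit{Proof.} By $(H_2)$ and Taylor's formula,
$p_0(z)=\sum_{|\beta|=k}z^\beta g_\beta(z)$ with $g_\beta$ smooth. Hence
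\[
q(\mu,u)=\sum_{|\beta|=k}u^\beta g_\beta(\mu u)
+\sum_{1\leq j<M}\mu^{k(j-1)}p_j(\mu u).
\]
This gives the extension and its value at $\mu=0$. It also gives the second
bound in (\ref{bounds}), because $\mu$ and $\mu u$ are bounded on $\Omega$
and each $\partial_\mu$ produces at most one factor $u$.

Next, $|p_0(z)|\geq c|z|^k$ on $\supp\psi$ for some $c>0$. Near $0$ this is
$(H_4)$, and elsewhere on this compact set $p_0$ does not vanish. So
$|q|\geq c|u|^k-C$ on $\Omega$, which is the first bound.

Thus $|\partial^\alpha q|\leq C_\alpha(1+|q|)$. As $|\zeta|\geq1$ and
$|\zeta-q|\geq1$, we have
$1+|q|\leq1+|\zeta|+|\zeta-q|\leq3|\zeta|\,|\zeta-q|$, and (\ref{key})
follows. \hfill$\blacksquare$

\section{Approximation of the resolvent.}
Let $\Op(b)$ be the Weyl quantization of $z\mapsto b(z/\mu)$, so that
$\Op(f_0)=\psi^w$. We call a function $b(\mu,u,\zeta)$ \emph{tame} if it is
smooth in $u$, vanishes for $(\mu,u)\notin\Omega$, and each
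$\partial^\alpha b$ is bounded by a constant times a power of $|\zeta|$,
uniformly for $0<\mu\leq1$ and $\zeta\in\Gamma$. For operators depending on
$h$ and $\zeta$, we write $X\equiv Y$ if for some $C$ and $L$
\[
\|X-Y\|_1\leq C|\zeta|^L\,\hbar^Mh^{-2n-2},\qquad
0<h\leq h_0,\ \zeta\in\Gamma.
\]

\begin{lemma}\label{action}
If $b$ is tame, then $\hbar^M\Op(b)\equiv0$ and
\[
A\Op(b)\equiv\Op(qb+\hbar Kb),\qquad\text{where}\quad
K=\sum_{1\leq|\alpha|<M}\frac{\hbar^{|\alpha|-1}}{\alpha!}\,
(\partial^\alpha q)\,\tilde\partial^\alpha.
\]
\end{lemma}
\noindent\textit{Proof.} The function $z\mapsto b(z/\mu)$ is supported in
the fixed compact set $\supp\psi$. It therefore belongs to $S_{1/k}(m_2)$
for every tempered weight $m_2$, with seminorms bounded by powers of
$|\zeta|$. By (\ref{trace}), $\|\Op(b)\|_1\leq C|\zeta|^Lh^{-2n-1}$. This
proves the first claim and, since $h\leq\hbar$, also
$h^{M-1}R_M(h)\Op(b)\equiv0$.

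Now apply (\ref{product}) with $\delta=1/k<1/2$, $a=\sum_{j<M}h^jp_j$,
$m_1=m$ and $m_2=m^{-1}\langle z\rangle^{-2n-1}$, and divide by $h$. In the
variable $u$, the sum in (\ref{product}) becomes $qb+\hbar Kb$. The
remainder is $h^{-1}\hbar^M\rho^w$ with
$\rho\in S_{1/k}(\langle z\rangle^{-2n-1})$, so it is $\equiv0$ by
(\ref{trace}). In view of (\ref{adm}), this proves the lemma.
\hfill$\blacksquare$\medskip

We invert $\zeta-q-\hbar K$ by a finite Neumann series. Put
\begin{equation}\label{defb}
r=\frac{1}{\zeta-q},\qquad f_{j+1}=K(rf_j),\qquad
b=r\sum_{j<M}\hbar^jf_j.
\end{equation}
Let $\mathcal{F}$ be the space of finite linear combinations, with constant
coefficients, of the products
\begin{equation}\label{terms}
\hbar^d\,(\partial^\beta f_0)\,
(r\,\partial^{\alpha_1}q)\cdots(r\,\partial^{\alpha_l}q),\qquad d,l\geq0.
\end{equation}

\begin{lemma}\label{parametrix}
Every $f_j$ belongs to $\mathcal{F}$, and
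$(\zeta-A)^{-1}\psi^w\equiv\Op(b)$.
\end{lemma}
\noindent\textit{Proof.} Since
$\partial_{u_\nu}r=r\cdot(r\,\partial_{u_\nu}q)$, the spaces $\mathcal{F}$
and $r\mathcal{F}$ are stable under differentiation in $u$. Multiplication
by $\partial^\alpha q$ sends $r\mathcal{F}$ into $\mathcal{F}$. Hence so
does $K$, and $f_j\in\mathcal{F}$ by induction.

The derivatives $\partial^\beta f_0$ are bounded, so the product
(\ref{terms}) is $\mathcal{O}(|\zeta|^l)$ by (\ref{key}). Since also
$|r|\leq1$, all elements of $\mathcal{F}$ and $r\mathcal{F}$ are tame. In
particular $f_M$ and $b$ are tame. The sum in (\ref{defb}) telescopes:
\[
(\zeta-q-\hbar K)b=\sum_{j<M}(\hbar^jf_j-\hbar^{j+1}f_{j+1})=f_0-\hbar^Mf_M.
\]
Lemma \ref{action} now gives $(\zeta-A)\Op(b)\equiv\psi^w$. The operator
$\Op(b)$ maps $L^2$ into $\mathcal{S}(\R^n)$, hence into the domain of $A$,
and we conclude by applying $(\zeta-A)^{-1}$, whose norm is at most $1$.
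\hfill$\blacksquare$

\section{Proof of the main result.}
By (\ref{trace}), $\Tr\Op(b)=(2\pi\hbar)^{-n}\int b\,du$. We insert Lemma
\ref{parametrix} in Lemma \ref{rep}. The rapid decrease of $\varphi$
absorbs all powers of $|\zeta|$, and we obtain
\begin{equation}\label{final}
\gamma_{z_0}(E_c,h)=(2\pi\hbar)^{-n}I(\mu)+\mathcal{O}(\hbar^Mh^{-2n-2}),
\end{equation}
where
\[
I(\mu)=\int_{\R^{2n}}F(\mu,u)\,du,\qquad
F(\mu,u)=\frac{1}{2\pi i}\int_\Gamma\varphi(\zeta)\,b(\mu,u,\zeta)\,d\zeta.
\]
By (\ref{defb}), (\ref{terms}) and (\ref{cauchy}), $F$ is the sum of
$f_0\,\varphi(q)$ and a finite linear combination of terms
\[
\mu^{(k-2)d}\,(\partial^\beta f_0)\,
(\partial^{\alpha_1}q)\cdots(\partial^{\alpha_l}q)\,\varphi^{(l)}(q),
\qquad d\geq1.
\]
This expression is smooth for $|\mu|\leq1$, $u\in\R^{2n}$, and vanishes
outside $\Omega$. On $\Omega$, the bounds (\ref{bounds}) show that all
derivatives of $f_0$ and $q$ grow at most polynomially in $u$, while every
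$\varphi^{(l)}(q)$ decreases rapidly. So for each $j$
\[
|\partial_\mu^jF(\mu,u)|\leq C_j(\varphi)\langle u\rangle^{-2n-1},
\]
where $C_j$ is a continuous seminorm on $\mathcal{S}(\R)$. It follows that
$I\in C^\infty([-1,1])$ and that
\[
\Lambda_{j,k}(\varphi)=\frac{I^{(j)}(0)}{(2\pi)^n\,j!}
\]
is a tempered distribution. It involves neither $\Theta$ nor $\psi$, since
$f_0=1$ near each point $(0,u)$.

Given $N$, take $M\geq N+1+k(2n+2)$. The remainder in (\ref{final}) is then
$\mathcal{O}(\mu^{N+1})$. Since $\hbar^{-n}=h^{\frac{2n}{k}-n}\geq1$,
Taylor's formula for $I$ at $\mu=0$ gives the expansion of Theorem
\ref{main}. Its coefficients do not depend on the choice of $M$, because
asymptotic expansions are unique.

Finally, as $k>2$, only the term $f_0\,\varphi(q)$ survives at $\mu=0$:
\[
I(0)=\int_{\R^{2n}}\varphi\big(\mathfrak{p}_k(u)+p_1(0)\big)\,du.
\]
Write $u=\sigma\theta$ with $\sigma>0$, $\theta\in\mathbb{S}^{2n-1}$, and
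put $t=\sigma^k|\mathfrak{p}_k(\theta)|$. Then $\mathfrak{p}_k(u)=\pm t$ and
\[
du=\frac1k\,|\mathfrak{p}_k(\theta)|^{-\frac{2n}{k}}\,
t^{\frac{2n-k}{k}}\,dt\,d\theta,
\]
which gives (\ref{lead}). Theorem \ref{main} is proved. \hfill$\blacksquare$

\begin{remark}\label{odd}
{\rm Since $k$ is even, the involution $(\mu,u)\mapsto(-\mu,-u)$ preserves
$q$, $f_0$ and $\hbar$. It commutes with $K$, each term of which contains
an even total number of derivatives. It therefore preserves $b$ and $F$, so
$I$ is even and $\Lambda_{j,k}=0$ for odd $j$. Changing the sign of the
small parameter is a familiar device; see for instance \cite{HP}.}
\end{remark}

\begin{remark}\label{schwartz}
{\rm Theorem \ref{main} holds for every $\varphi\in\mathcal{S}(\R)$.
Indeed, $(H_3)$ only served to obtain (\ref{cauchy}), which can be replaced
by the Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS}. Choose
$\chi\in C_0^\infty(]-1,1[)$ equal to $1$ near $0$, and for $\zeta=s+iy$
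set
\[
\tilde\varphi(\zeta)=\chi(y)\sum_{j\leq J}\varphi^{(j)}(s)\frac{(iy)^j}{j!},
\qquad\text{so that}\quad
\bar\partial\tilde\varphi=\mathcal{O}(|y|^J\langle s\rangle^{-J}).
\]
For $l<J$, (\ref{cauchy}) remains true when the measure
$(2\pi i)^{-1}\varphi\,d\zeta$ on $\Gamma$ is replaced by
$-\pi^{-1}\bar\partial\tilde\varphi\,ds\,dy$ on the strip. For
$0<|y|\leq1$, the resolvent and $r$ are bounded by $1/|y|$, so (\ref{key})
and the estimates of Section 5 hold with $\langle\zeta\rangle/|y|$ in place
of $|\zeta|$. For fixed $M$, taking $J$ large absorbs the powers of this
quantity, and (\ref{final}) follows as before.}
\end{remark}

\end{document}
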